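\documentclass[12pt, a4paper, leqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\Ha}{\mathcal{H}}
\newcommand{\Hb}{\mathcal{H}_\infty^{\beta(\cdot)}}
\newcommand{\Ia}{I_{\alpha(\cdot)}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[Sharp estimates for the variable order Riesz potential]{Sharp exponential estimates for the variable order Riesz potential}
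\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{Adams inequality, best constant, exponential integrability, Hausdorff content, Riesz potential, variable exponent}
\subjclass[2020]{46E35 (31C15, 42B20, 46E30, 26D10)}

\begin{abstract}
We find the best constant in the exponential decay estimate of Harjulehto and Hurri-Syrj\"anen for the variable order Riesz potential, and we prove exponential integrability with respect to the Hausdorff content at this constant. The constant depends exponentially on the $\log$-H\"older constant of the order. We obtain also a sharp inequality with the point-wise exponent $n/(n-\alpha(x))$ for contents of any positive $\log$-H\"older dimension; at the critical constant it requires a lower order term. Finally, for an arbitrary measurable order we characterise exponential integrability and give a formula for the best constant.
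\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\Rn$, $n\ge2$, be a bounded, open set, and let $\alpha$ be a measurable function on $\Omega$ with $0<\alpha^-:=\inf\alpha\le\alpha^+:=\sup\alpha<n$. The Riesz potential of variable order $\alpha$ is
\[
\Ia f(x):=\int_\Omega\frac{|f(y)|}{|x-y|^{n-\alpha(x)}}\,dy,\qquad x\in\Omega .
\]
We study it on the unit ball $\U$ of the critical space $L^{p(\cdot)}(\Omega)$, and we write
\[
p(x):=\frac n{\alpha(x)},\qquad p'(x):=\frac n{n-\alpha(x)},\qquad q:=\frac n{n-\alpha^-}.
\]
P.~Harjulehto and R.~Hurri-Syrj\"anen \cite{HH} proved that if $\alpha$ is $\log$-H\"older continuous, then there are positive constants $c$ and $\gamma$ such that
\begin{equation}\label{decay}
\Ha_\infty^{n-\alpha(\cdot)}\big(\{x\in\Omega:\Ia f(x)>t\}\big)\le c\exp(-\gamma t^q)
\end{equation}
for all $f\in\U$ and $t>0$. Here $\Ha_\infty^{n-\alpha(\cdot)}$ is the variable dimensional Hausdorff content of Definition~\ref{def:content}. Their result extends the work of \'A.~D. Mart\'inez and D.~Spector \cite{MS} on constant orders, and T.~Futamura, Y.~Sawano and T.~Shimomura \cite{FSS} have studied it in metric measure spaces.

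Our aim is to find the best $\gamma$. For $\kappa\ge0$ we say that $\alpha$ is \emph{$\kappa$-$\log$-H\"older} if
\begin{equation}\label{kappa}
|\alpha(x)-\alpha(y)|\log\frac1{|x-y|}\le\kappa+\eta(|x-y|)\quad\text{whenever }0<|x-y|<1,
\end{equation}
where $\eta\ge0$ is a bounded function with $\int_0^1\eta(r)\,dr/r<\infty$. This is no restriction compared with \cite{HH}: a function with $\log$-H\"older constant $\kappa$ satisfies \eqref{kappa} with $\eta=0$. H\"older continuous functions satisfy it with $\kappa=0$. Let $\omega$ be the surface area of the unit sphere in $\Rn$. Our first main result is the following.

\begin{theorem}\label{thm:main}
Let $\alpha$ be $\kappa$-$\log$-H\"older, and let
\[
\gamma_0:=\frac{n-\alpha^-}{\omega}\exp\Big(-\frac{n\kappa}{n-\alpha^-}\Big).
\]
Then
\[
\sup_{f\in\U}\int_\Omega\exp\big(\gamma_0(\Ia f)^q\big)\,d\Ha_\infty^{n-\alpha(\cdot)}<\infty .
\]
In particular, \eqref{decay} holds with $\gamma=\gamma_0$.
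\end{theorem}

Both the constant and the modulus of continuity are optimal.

\begin{theorem}\label{thm:sharp}
Let $0<a<n$.
\begin{enumerate}
\item For every $\kappa\ge0$ there is an order $\alpha$ on $\Omega$, with $\alpha^-=a$ and with $\log$-H\"older constant $\kappa$, such that \eqref{decay} fails for all $\gamma>\gamma_0$.
\item Let $\alpha$ be any $0$-$\log$-H\"older order. If $\alpha$ attains its infimum, or if $\Omega$ is a John domain, then \eqref{decay} fails for all $\gamma>(n-\alpha^-)/\omega$.
\item Let $\varphi$ be a modulus of continuity with $\limsup_{t\to0}\varphi(t)\log(1/t)=\infty$. Then there is an order $\alpha$ on $\Omega$, with $\alpha^-=a$ and with modulus $\varphi$, such that \eqref{decay} fails for all $\gamma>0$.
\end{enumerate}
\end{theorem}

The dimension of the content need not be tied to the order, and the exponent $q$ can be raised to $p'(x)$. At the critical constant this has a price which is not seen for constant orders.

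\begin{theorem}\label{thm:pointwise}
Let $\alpha$ be $\kappa$-$\log$-H\"older, and let $\beta:\Omega\to(0,n]$ be $\log$-H\"older continuous with $\inf\beta>0$. Write $u:=e^{-\kappa}\Ia f$. Then
\begin{equation}\label{beta-q}
\sup_{f\in\U}\int_\Omega\exp\Big(\frac{\beta(x)}{\omega}\,u^{q}\Big)\,d\Hb<\infty ,
\end{equation}
and for every $\theta\in(0,q)$
\begin{equation}\label{beta-p}
\sup_{f\in\U}\int_\Omega\exp\Big(\frac{\beta(x)}{\omega}\big(u^{p'(x)}-u^{p'(x)-\theta}\big)\Big)\,d\Hb<\infty .
\end{equation}
For the order in Theorem~\ref{thm:sharp}(1), both inequalities fail if the factor $\beta(x)/\omega$ is multiplied by a number $\lambda>1$. If $\kappa=0$ and $\alpha$ is not constant, then \eqref{beta-p} fails for every $\theta>q$.
\end{theorem}

Thus $\exp(\lambda\beta(x)u^{p'(x)}/\omega)$ is integrable, uniformly in $f$, for every $\lambda<1$. When $\kappa=0$, this is true for $\lambda=1$ if and only if $\alpha$ is constant. We record a consequence for measures.

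\begin{corollary}\label{cor:measure}
Let $\mu$ be a Borel measure on $\Omega$ with $\mu(B(x,r))\le cr^{\beta(x)}$ for all $x\in\Omega$ and $r>0$. Under the assumptions of Theorem~\ref{thm:pointwise}, the inequalities \eqref{beta-q} and \eqref{beta-p} hold with $d\mu$ in place of $d\Hb$.
\end{corollary}

For a constant order and the Lebesgue measure, \eqref{beta-q} is the inequality of D.~R. Adams \cite{Ad}, which goes back to J.~Moser \cite{Mo}. When $\alpha$ and $\beta$ are constants, it is essentially the trace inequality of L.~Fontana and C.~Morpurgo \cite{FM}; see also A.~Cianchi \cite{Ci}. These proofs use rearrangements, which do not preserve the norm of $L^{p(\cdot)}$. Trudinger-type inequalities for variable exponents and orders, with respect to a measure, can be found in \cite{FMS,MMOS,OS}. To our knowledge, best constants have not been obtained before for a non-constant order.

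Our last main result needs no continuity at all. It is stated in terms of the norm of the truncated kernel in the associate space of $L^{p(\cdot)}(\Omega)$,
\[
N(x,r):=\sup_{f\in\U}\int_{\Omega\setminus B(x,r)}\frac{|f(y)|}{|x-y|^{n-\alpha(x)}}\,dy .
\]

\begin{theorem}\label{thm:general}
Let $\alpha$ be measurable. Let $\beta:\Omega\to(0,n]$ and $Q:\Omega\to(0,\infty)$ be any functions which are bounded and bounded away from zero, and let
\[
W(t):=\sup_{z\in\Omega,\ 0<r<1}\Hb\big(\{x\in\Omega\cap B(z,r):N(x,r)^{Q(x)}>t\}\big).
\]
Then the supremum of the numbers $\gamma>0$ for which
\begin{equation}\label{general}
\sup_{f\in\U}\int_\Omega\exp\big(\gamma(\Ia f)^{Q(x)}\big)\,d\Hb<\infty
\end{equation}
equals $\liminf_{t\to\infty}t^{-1}\log(1/W(t))$; here $\sup\emptyset:=0$. In particular, \eqref{general} holds for some $\gamma>0$ if and only if $W$ decays exponentially.
\end{theorem}

The plan of the paper is as follows. Section~\ref{sec:not} contains the definitions and two lemmas on the content. In Section~\ref{sec:kernel} we estimate $N$. In Section~\ref{sec:exp} we show that an exponential inequality holds as soon as it holds on the truncated kernels, and we deduce the upper bounds. Sharpness is the subject of Section~\ref{sec:sharp}, and Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}.

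\section{Notations}\label{sec:not}

For a function $g$ on $\Omega$ we put $g^-:=\inf_\Omega g$ and $g^+:=\sup_\Omega g$. Balls are open. The letter $c$ denotes a positive constant which may change from line to line. It may depend on the fixed data, but never on $f$, on points, on radii, or on levels. We write $A\approx B$ if $c^{-1}A\le B\le cA$. A modulus of continuity is a continuous, non-decreasing, subadditive function $\varphi$ on $[0,\infty)$ with $\varphi(0)=0$.

A function $g$ is \emph{$\log$-H\"older continuous with constant $\kappa$} if
\[
|g(x)-g(y)|\le\frac{\kappa}{\log(e+1/|x-y|)}\qquad\text{for all distinct }x,y\in\Omega .
\]
In this case
\begin{equation}\label{LH}
\rho^{g(x)-g(y)}\approx1\quad\text{if }|x-y|\le2\rho\text{ and }0<\rho\le1+\diam\Omega .
\end{equation}
An order satisfying \eqref{kappa} is $\log$-H\"older continuous with some constant.

The unit ball of $L^{p(\cdot)}(\Omega)$ in the Luxemburg norm is
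\[
\U=\Big\{f:\int_\Omega|f(y)|^{p(y)}\,dy\le1\Big\};
\]
see \cite{DHHR}. If $f\in\U$ and $0<m:=\int_F|f|^{p(y)}dy$, then $m^{-1/p^+}f\chi_F\in\U$. Hence for every measurable $F\subset\Omega$
\begin{equation}\label{homog}
\int_{F\setminus B(x,r)}\frac{|f(y)|}{|x-y|^{n-\alpha(x)}}\,dy\le\Big(\int_F|f|^{p(y)}dy\Big)^{1/p^+}N(x,r).
\end{equation}

From now on $\beta:\Omega\to(0,n]$ satisfies $\beta^->0$.

\begin{definition}[\cite{HH}]\label{def:content}
For $E\subset\Omega$ let
\[
\Hb(E):=\inf\Big\{\sum_i r_i^{\beta(x_i)}:E\subset\bigcup_iB(x_i,r_i),\ x_i\in\Omega\Big\},
\]
where the covers are finite or countable. The Choquet integral of $v\ge0$ is
\[
\int_\Omega v\,d\Hb:=\int_0^\infty\Hb(\{x\in\Omega:v(x)>t\})\,dt .
\]
\end{definition}

Allowing centres outside $\Omega$, for some extension of $\beta$, would only decrease the content. The content is monotone and countably subadditive, $\Hb(\Omega)<\infty$, and Chebyshev's inequality holds. The next lemma is the usual weak-type estimate for the fractional maximal function; compare \cite{HH,MS}.

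\begin{lemma}\label{lem:cover}
Let $\nu$ be a finite Borel measure on $\Omega$, and let $T\ge0$. Outside a set $X$ with $\Hb(X)\le5^ne^{-T}$ we have
\[
\nu(B(x,\rho))\le e^T\rho^{\beta(x)}\nu(\Omega)\qquad\text{for all }0<\rho\le1 .
\]
\end{lemma}

\begin{proof}
Let $X$ be the set where the inequality fails for some $\rho$. By the $5r$-covering lemma there are disjoint balls $B(x_i,\rho_i)$ for which it fails and such that the balls $B(x_i,5\rho_i)$ cover $X$. Disjointness gives $\sum_i\rho_i^{\beta(x_i)}\le e^{-T}$.
\end{proof}

\begin{lemma}\label{lem:ball}
Let $B(z,r)\subset\Omega$ and $r\le1$. Then $\Hb(B(z,r))\ge r^n$. If $\beta$ is $\log$-H\"older continuous, then $\Hb(B(z,r))\ge cr^{\beta(z)}$.
\end{lemma}

\begin{proof}
Let the balls $B(x_i,r_i)$ cover $B(z,r)$. We may assume that all of them meet $B(z,r)$ and that $r_i\le1$. Comparing volumes gives $\sum_ir_i^n\ge r^n$, and the first claim follows. Let $\rho_i:=\max\{r,r_i\}$. Since $|x_i-z|\le2\rho_i$, \eqref{LH} yields
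\[
r_i^{\beta(x_i)}\ge(r_i/\rho_i)^n\rho_i^{\beta(x_i)}\ge c\min\{1,(r_i/r)^n\}\,r^{\beta(z)} .
\]
Summing over $i$ proves the second claim.
\end{proof}

\section{Estimates for the truncated kernel}\label{sec:kernel}

Let $f\in\U$ and $x\in\Omega$ be fixed. We use the following functions of $y\in\Omega$, and the following measure on $\Omega$:
\begin{gather*}
s:=\log\frac1{|x-y|},\qquad w:=e^{s(\alpha(y)-\alpha(x))},\\
G:=|f(y)|^{p(y)}|x-y|^n,\qquad d\sigma:=\frac{dy}{|x-y|^n}.
\end{gather*}
Then
\begin{equation}\label{change}
\frac{|f(y)|}{|x-y|^{n-\alpha(x)}}\,dy=w\,G^{1/p(y)}\,d\sigma\qquad\text{and}\qquad\int_\Omega G\,d\sigma\le1 .
\end{equation}
Moreover, $s\ge-\log\diam\Omega$ and $\sigma(\{s_1<s\le s_2\})\le\omega(s_2-s_1)$. If $\alpha$ is $\log$-H\"older continuous, then $w\le c$. Under \eqref{kappa} we write $\eta$ for $\eta(|x-y|)$, and we have $\int_{\{s>0\}}\eta\,d\sigma\le c$. We use Young's inequality in the form
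\begin{equation}\label{young}
v\,G^{1/P'}\le\frac{\Lambda}{P'}\,G+\frac1P\,\Lambda^{1-P}v^P,\qquad v\ge0,\ \Lambda>0,\ 1<P<\infty .
\end{equation}

\begin{lemma}\label{lem:N1}
Let $\alpha$ be $\kappa$-$\log$-H\"older, and let $K\ge0$. There is a constant $c_K$ such that for all $x\in\Omega$ and $L\ge c_K$
\[
N(x,e^{-L})^q\le e^{\kappa q}e^{-Kq(\alpha(x)-\alpha^-)}\,\omega(L+c_K).
\]
\end{lemma}

\begin{proof}
Let $\delta:=\alpha(x)-\alpha^-$ and
\[
v:=w\,e^{-K(\alpha(y)-\alpha^-)}=e^{-K\delta}e^{(s-K)(\alpha(y)-\alpha(x))}.
\]
For $s>K$, the condition \eqref{kappa} gives $v^q\le e^{-Kq\delta}e^{\kappa q}(1+c\eta)$. The set $\{s\le K\}$ has bounded $\sigma$-measure, and $v\le c$ there. Hence for a suitable $c_K$
\[
\int_{\{s\le L\}}v^q\,d\sigma\le\Lambda^q:=e^{\kappa q}e^{-Kq\delta}\omega(L+c_K).
\]
We claim that for large $L$
\begin{equation}\label{pw}
wG^{1/p(y)}\le\frac\Lambda{q'}\,G+\frac1q\,\Lambda^{1-q}v^q .
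\end{equation}
Note that $1/q'=\alpha^-/n$. If $G\le e^{-nK}$, then $wG^{\alpha(y)/n}\le vG^{1/q'}$, and \eqref{young} applies. If $G>e^{-nK}$, then $wG^{1/p(y)}\le ce^{nK}G\le\Lambda G/q'$ when $L$ is large. Integrating \eqref{pw} over $\{s\le L\}$ and using \eqref{change} we obtain $N(x,e^{-L})\le\Lambda/q'+\Lambda/q=\Lambda$.
\end{proof}

\begin{lemma}\label{lem:N2}
Let $\alpha$ be $\kappa$-$\log$-H\"older, and let $\Lambda:=e^\kappa(\omega L)^{1/p'(x)}$. Then for all $x\in\Omega$ and $L\ge c$
\[
N(x,e^{-L})\le\Lambda\big(1+c\Lambda^{-q}\log^2L\big).
\]
\end{lemma}

\begin{proof}
Let $P:=p'(x)$. We divide $\{s\le L\}$ into four parts, and on each of them we show that $wG^{1/p(y)}\le\Lambda G/p(x)+R$ with a suitable remainder $R$.

Where $G>1$ we have $wG^{1/p(y)}\le cG$, so that $R=0$ for large $L$.

Where $G\le L^{-2p^+}$ we take $R=cL^{-2}$. The integral of $R$ over this part is at most $cL^{-1}\le c\Lambda^{1-q}$, because $\Lambda^{q-1}\le\Lambda^P\le cL$.

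Where $L^{-2p^+}<G\le1$ and $s\le\log L$ we have $wG^{1/p(y)}\le cG^{1/q'}$. By Young's inequality we may take $R=c\Lambda^{1-q}$, whose integral is at most $c\Lambda^{1-q}\log L$.

Where $L^{-2p^+}<G\le1$ and $s>\log L$, we use $|\alpha(y)-\alpha(x)|\le c/s$ to get
\[
wG^{1/p(y)}\le vG^{1/p(x)},\qquad v:=\exp\Big(\kappa+\eta+\frac{c\log L}s\Big).
\]
By \eqref{young} we may take $R=\Lambda^{1-P}v^P/P$. Since $v^P\le e^{\kappa P}(1+c\eta+cs^{-1}\log L)$, the integral of $v^P$ over this part is at most $\Lambda^P+c\log^2L$. Thus the integral of $R$ is at most $\Lambda/P+c\Lambda^{1-q}\log^2L$.

Adding the four parts and using \eqref{change} gives the claim.
\end{proof}

\section{Exponential integrability}\label{sec:exp}

In this section $\alpha$ and $\beta$ are $\log$-H\"older continuous, and $Q$ is a function with $q\le Q(x)\le p'(x)$. We write
\[
b(x):=\frac1{Q(x)},\qquad r_T(x):=e^{-T/\beta(x)} .
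\]
Thus $1/p'(x)\le b(x)$ and $0<b^-\le b^+<1$.

The next lemma replaces O'Neil's inequality \cite{ON} in the scheme of \cite{Ad,FM}. As there, $f$ is cut at a certain height. What matters is that the number $M$ does not depend on $x$ or $h$, and that it enters with a negative sign.

\begin{lemma}\label{lem:key}
Suppose that $\Psi(x,T)\ge\max\{N(x,r_T(x)),c_1T^{b(x)}\}$ for all $x\in\Omega$ and $T\ge T_0$, where $c_1>0$. Then there are positive constants $T_1$, $c_2$ and $c_3$ with the following property. For every $f\in\U$ and $T\ge T_1$ there is a number $M=M(f,T)\ge0$ such that for every $h\ge0$ the inequality
\begin{equation}\label{key}
\Ia f(x)\le\Psi(x,T)+T^{b(x)-1}\Big(c_2+c_2(1+h)^{b(x)}M^{1-b(x)}-c_3M\Big)
\end{equation}
holds outside a set of $\Hb$-content at most $5^ne^{-T-h}$.
\end{lemma}

\begin{proof}
Let $A\ge1$ be a constant to be chosen, and let $T\ge T_1:=\max\{A,T_0\}$. The constants $c$ below do not depend on $A$. We set
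\[
F:=\Big\{y\in\Omega:|f(y)|^{p(y)}>\frac AT\,r_T(y)^{-n}\Big\},\qquad m:=\int_F|f|^{p(y)}dy,
\]
and $M:=Tm$. Let $X$ be the set given by Lemma~\ref{lem:cover} for $d\nu=|f|^{p(y)}\chi_F\,dy$ and the parameter $T+h$. Fix $x\in\Omega\setminus X$, and write $b=b(x)$, $r=r_T(x)$ and $B=B(x,r)\cap\Omega$. In the notation of Section~\ref{sec:kernel},
\begin{equation}\label{F}
y\in F\quad\text{if and only if}\quad G>\frac AT\Big(\frac{|x-y|}{r_T(y)}\Big)^n .
\end{equation}
We split $\Ia f(x)=J_1+J_2+J_3+J_4$ by integrating over the sets $\Omega\setminus(F\cup B)$, $B\setminus F$, $F\setminus B$ and $F\cap B$, in this order.

By \eqref{homog},
\[
J_1\le(1-m)^{1/p^+}\Psi(x,T)\le\Psi(x,T)-\frac{c_1}{p^+}\,T^bm .
\]

For $y\in B$ we have $|\alpha(x)-\alpha(y)|+|\beta(x)-\beta(y)|\le c/T$. Hence $r_T(y)\approx r$ and $T^{-1/p(y)}\le cT^{-1/p(x)}\le cT^{b-1}$. Now \eqref{change} and \eqref{F} give
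\[
J_2\le cA\,T^{b-1}\int_B\Big(\frac{|x-y|}r\Big)^{\alpha^-}d\sigma\le cA\,T^{b-1}.
\]

Let $y\in F\setminus B$. By \eqref{LH} we have $|x-y|^{\beta(y)}\ge c|x-y|^{\beta(x)}\ge ce^{-T}$. Thus $|x-y|\ge cr_T(y)$, and $G\ge cA/T$ by \eqref{F}. We claim that
\[
G^{-1/p'(y)}\le c(T/A)^b .
\]
This is clear if $G\ge1$. If $G<1$, then \eqref{F} gives $|x-y|^n<Te^{-T}\le e^{-T/2}$. Therefore $1/p'(y)\le b+c/T$, and the claim follows since $T^{c/T}$ is bounded. As $G^{1/p(y)}=G\cdot G^{-1/p'(y)}$, we obtain
\[
J_3\le cA^{-b^-}T^bm .
\]

For $y\in B$ we have
\[
G^{1/p(y)}\le G+cG^{1-b}+|x-y|^{\alpha^-/n}.
\]
Indeed, the first term suffices if $G\ge1$ and the third one if $G\le|x-y|$. In the remaining case $G^{1/p(y)}\le cG^{1/p(x)}\le cG^{1-b}$ by \eqref{LH}. Let $m_j$ be the $\nu$-measure of the annulus $B(x,e^{-j}r)\setminus B(x,e^{-j-1}r)$, whose $\sigma$-measure is at most $\omega$. H\"older's inequality on each annulus yields
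\[
J_4\le cm+c\sum_{j=0}^\infty m_j^{1-b}+cr^{\alpha^-/n}.
\]
Here $\sum_jm_j\le m$, and $m_j\le me^{h-j\beta^-}$ because $x\notin X$. We use H\"older's inequality for the terms with $j\le h/\beta^-$ and a geometric series for the others. Since $m\le m^{1-b}$ and $r\le e^{-T/n}$, we conclude that
\[
J_4\le c(1+h)^bm^{1-b}+cT^{b-1}.
\]

Finally we choose $A$ so large that $J_3\le c_1T^bm/(2p^+)$. Adding the four estimates and substituting $m=M/T$ gives \eqref{key}.
\end{proof}

We can now pass from the kernel to the potential without any loss in the exponent. The counting in the proof follows the proof of the Adams--Garsia lemma in \cite{Ad}.

\begin{theorem}\label{thm:transfer}
Let $\Phi:\Omega\times[0,\infty)\to\R$. Assume that there are constants $c_0,t_0\ge1$ such that for every $x\in\Omega$
\begin{enumerate}
\item $|\Phi(x,t)|\le c_0$ for $0\le t\le t_0$;
\item $\Phi(x,\cdot)\in C^1([t_0,\infty))$ and $c_0^{-1}t^{Q(x)-1}\le\partial_t\Phi(x,t)\le c_0t^{Q(x)-1}$ for $t\ge t_0$;
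\item $\Phi(x,N(x,r))\le\beta(x)\log(1/r)+c_0$ for $0<r\le1/c_0$.
\end{enumerate}
Then, with $\Phi(x,\infty):=\infty$,
\[
\sup_{f\in\U}\int_\Omega\exp\Phi(x,\Ia f(x))\,d\Hb<\infty .
\]
\end{theorem}

\begin{proof}
For $T\ge1$ let $\Psi(x,T)>t_0$ be the solution of $\Phi(x,\Psi(x,T))=T+c_0$. By (1) and (2) we have $\Psi\approx T^{b(x)}$ and $\partial_T\Psi\approx T^{b(x)-1}$. Thus
\begin{equation}\label{growth}
\Psi(x,T+d)-\Psi(x,T)\ge c\,d\,(T+d)^{b(x)-1},\qquad d\ge0 .
\end{equation}
By (3), $N(x,r_T(x))\le\Psi(x,T)$ for large $T$, so Lemma~\ref{lem:key} applies. Fix $f\in\U$, write $M(T)=M(f,T)$, and let
\[
E_k:=\{x\in\Omega:\Ia f(x)>\Psi(x,k)\},\qquad e_k:=5^{-n}e^k\Hb(E_k).
\]
Since $E_k$ is the set where $\Phi(x,\Ia f(x))>k+c_0$, it suffices to bound the sum $\sum_{k\ge k_0}e_k$ for some integer $k_0\ge T_1$ which does not depend on $f$.

We first bound each term. For $h=0$ the bracket in \eqref{key} is bounded from above, uniformly in $M$. By \eqref{growth} there is a constant $d_0$ such that the right-hand side of \eqref{key} is then at most $\Psi(x,T+d_0)$ for all $T\ge\max\{d_0,T_1\}$. Hence $e_k\le e^{d_0}$ for $k\ge k_0$, when $k_0\ge2d_0+T_1$.

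Next, for an integer $\ell\ge1$ let $S_\ell:=\{k\ge k_0:e_k>e^{-\ell}\}$. We claim that $S_\ell$ has at most $c\ell$ elements. Let $k\in S_\ell$, $T_1\le T\le k$ and $d:=k-T$. The exceptional set of Lemma~\ref{lem:key} with $h=d+\ell$ does not contain $E_k$. So \eqref{key} holds at some point $x\in E_k$, and with $b=b(x)$ we obtain from \eqref{growth} that
\begin{equation}\label{two}
c\,d\,k^{b-1}\le T^{b-1}\Big(c_2+c_2(1+d+\ell)^bM(T)^{1-b}-c_3M(T)\Big).
\end{equation}
The choice $T=k$ shows that $M(k)\le c\ell$ for every $k\in S_\ell$. Now let both $T$ and $k=T+d$ belong to $S_\ell$, with $d\ge\ell$. Then \eqref{two} gives $d\,k^{b-1}\le cT^{b-1}d^b\ell^{1-b}$. Since $b\le b^+<1$, there is a constant $c_4\ge1$ such that
\[
d\le c_4\ell\,\frac kT=c_4\ell+\frac{c_4\ell}T\,d .
\]
If $T\ge2c_4\ell$, it follows that $d\le2c_4\ell$. Thus $S_\ell\cap[2c_4\ell,\infty)$ has diameter at most $2c_4\ell$, which proves the claim.

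Consequently,
\[
\sum_{k\ge k_0}e_k\le e^{d_0}\,\#S_1+\sum_{\ell=2}^\infty e^{1-\ell}\,\#S_\ell\le c .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of \eqref{beta-q}]
Let $K\ge0$ and
\[
\Phi(x,t):=\frac{\beta(x)}\omega\,e^{Kq(\alpha(x)-\alpha^-)}(e^{-\kappa}t)^q .
\]
The conditions (1) and (2) of Theorem~\ref{thm:transfer} hold with $Q=q$, and (3) follows from Lemma~\ref{lem:N1}. The choice $K=0$ gives \eqref{beta-q}. For Theorem~\ref{thm:main} we take $\beta=n-\alpha$ and $K=1/(n-\alpha^+)$. Then
\[
\beta(x)e^{Kq(\alpha(x)-\alpha^-)}\ge\beta(x)+K\beta(x)(\alpha(x)-\alpha^-)\ge n-\alpha^-,
\]
so that $\Phi(x,t)\ge\gamma_0t^q$. Chebyshev's inequality yields \eqref{decay}.
\end{proof}

\begin{proof}[Proof of \eqref{beta-p}]
Let $\Phi(x,t):=\beta(x)\omega^{-1}u^{p'(x)}(1-u^{-\theta})$, where $u=e^{-\kappa}t$. The conditions (1) and (2) hold with $Q=p'$ and $t_0=e^\kappa$. The function $\Phi(x,\cdot)$ is non-positive on $[0,t_0]$ and increasing on $[t_0,\infty)$. Hence Lemma~\ref{lem:N2} gives, for large $L$,
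\[
\Phi(x,N(x,e^{-L}))\le\beta(x)L\,(1+c\Lambda^{-q}\log^2L)(1-c^{-1}\Lambda^{-\theta})\le\beta(x)L .
\]
In the last step we used $\theta<q$ and $\Lambda\ge cL^{1-\alpha^+/n}$. This is (3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:measure}]
The potential is lower semicontinuous by Fatou's lemma, and $\mu(E)\le c\Hb(E)$ for every Borel set $E\subset\Omega$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

We use a variable exponent version of the test functions of Moser and Adams. For large $L$ we write $r:=e^{-L}$ and $R:=e^{-\log^2L}$. The symbol $o(1)$ refers to $L\to\infty$ and is uniform in the points involved. Given a ball $B(z,R)\subset\Omega$ and a number $\mu\in[\frac12,1]$, let
\[
D:=\{y:Lr<|y-z|<R\},\qquad\tau(y):=\log\frac1{|y-z|}-\frac1n\log\frac{\omega L}\mu ,
\]
and let $f_L(y):=e^{\tau(y)\alpha(y)}\chi_D(y)$. We have
\begin{equation}\label{D}
\int_D\frac{dy}{|y-z|^n}=\omega(L-\log L-\log^2L),
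\end{equation}
and $\tau(y)=(1-o(1))\log(1/|y-z|)$ on $D$.

\begin{lemma}\label{lem:test}
We have $\int_\Omega f_L^{p(y)}dy\le\mu$, and for $x\in B(z,r)$
\begin{equation}\label{low1}
\Ia f_L(x)\ge\mu\Big(1-\frac nL\Big)(\omega L)^{-\alpha(x)/n}\int_De^{\tau(y)(\alpha(y)-\alpha(x))}\frac{dy}{|y-z|^n}.
\end{equation}
If $\alpha$ is $0$-$\log$-H\"older, then for $x\in B(z,r)$
\begin{equation}\label{low2}
\Ia f_L(x)\ge\mu(\omega L)^{1/p'(x)}\Big(1-\frac{c\log^2L}L\Big).
\end{equation}
\end{lemma}

\begin{proof}
On $D$ we have $f_L^{p(y)}=\mu/(\omega L|y-z|^n)$, so the first claim follows from \eqref{D}. For $y\in D$ we have $|x-y|\le(1+1/L)|y-z|$, and
\[
|y-z|^{\alpha(x)}=e^{-\tau(y)\alpha(x)}\Big(\frac\mu{\omega L}\Big)^{\alpha(x)/n}.
\]
This gives \eqref{low1}. For large $L$ we have $0\le\tau(y)\le\log(1/|x-y|)$ on $D$. If \eqref{kappa} holds with $\kappa=0$, the exponential in \eqref{low1} is therefore at least $1-\eta(|x-y|)$. Since $|y-z|^{-n}\le2^n|x-y|^{-n}$, the integral of the $\eta$-term is bounded, and \eqref{low2} follows from \eqref{D}.
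\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We take $\mu=1$. Let $\varphi$ be a modulus of continuity. Choose numbers $L_j\to\infty$ and points $z_j$ so that the balls $B(z_j,3R_j)$ are disjoint and lie in $\Omega$. The numbers $L_j$ can be taken from any prescribed unbounded subset of $(0,\infty)$. Let $B_j:=B(z_j,r_j)$, $E:=\bigcup_jB_j$, and
\[
\alpha(y):=a+\min\Big\{\varphi(\dist(y,E)),\frac{n-a}2\Big\}.
\]
Then $\alpha$ has modulus $\varphi$, and $\alpha=a=\alpha^-$ on $E$. For $y\in D_j$ we have $\dist(y,E)=|y-z_j|-r_j$. Hence for large $j$
\begin{equation}\label{gain}
\alpha(y)-\alpha(x)\ge\varphi(|y-z_j|/2)\ge\varphi(r_j),\qquad x\in B_j,\ y\in D_j .
\end{equation}

For (1) let $\varphi(t):=\kappa/\log(e+1/t)$, which is subadditive because $\varphi(t)/t$ is non-increasing. Then $\tau(y)\varphi(|y-z_j|/2)=\kappa+o(1)$ on $D_j$. By \eqref{D}, \eqref{low1} and \eqref{gain},
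\begin{equation}\label{low3}
\Ia f_{L_j}\ge(1-o(1))\,e^\kappa(\omega L_j)^{1/q}\quad\text{on }B_j .
\end{equation}
By Lemma~\ref{lem:ball} the content of $B_j$ is at least $ce^{-(n-a)L_j}$. So \eqref{decay} implies that $\gamma e^{\kappa q}\omega\le n-a$, that is, $\gamma\le\gamma_0$.

For (3) choose $L_j$ so that $L_j\varphi(r_j)\to\infty$. On the part of $D_j$ where $|y-z_j|<\sqrt{r_j}$ we have $\tau\ge L_j/3$. Thus \eqref{low1} and \eqref{gain} give
\[
\Ia f_{L_j}\ge c\,e^{L_j\varphi(r_j)/3}L_j^{1/q}\quad\text{on }B_j .
\]
Since the content of $B_j$ is at least $e^{-nL_j}$, the estimate \eqref{decay} cannot hold with any $\gamma>0$.

For (2) we find, for every large $L$, a ball $B(z,R)\subset\Omega$ with $\alpha(z)\le\alpha^-+c/\log^2L$. This is clear if the infimum is attained. In a John domain every point lies within distance $cR$ of the centre of a ball $B(z,R)\subset\Omega$, and we apply this to a point where $\alpha\le\alpha^-+1/\log^2L$. By \eqref{low2}, $\Ia f_L\ge(1-o(1))(\omega L)^{1/q}$ on $B(z,r)$. The content of this ball is at least $ce^{-(n-\alpha^-)L}$, and we conclude as in (1).
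\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:pointwise}]
Consider the order in Theorem~\ref{thm:sharp}(1), and multiply $\beta(x)/\omega$ by $\lambda>1$. On $B_j$ we have $p'=q$, and by \eqref{low3} both integrands are at least $\exp((\lambda-o(1))\beta(z_j)L_j)$ there. Since $\Hb(B_j)\ge ce^{-\beta(z_j)L_j}$, both suprema are infinite.

Now let $\kappa=0$, let $\alpha$ be non-constant, and let $\theta>q$. Fix $z$ with $\alpha(z)>\alpha^-$, and then $a\in(\alpha^-,\alpha(z))$ with $q_1:=n/(n-a)<\theta$. Fix a ball $B'\subset\Omega$ on which $\alpha<a$; it has a positive distance from $z$. We move a small part of the mass of $f_L$ to $B'$. For a small $\ve>0$ let
\[
\Lambda:=L^{1/p'(z)},\qquad m:=\ve\Lambda^{-q_1},\qquad g(y):=(m/|B'|)^{\alpha(y)/n}\chi_{B'}(y),
\]
and take $\mu=1-m$. For large $L$ the function $f:=f_L+g$ belongs to $\U$, and
\[
\Ia g\ge cm^{a/n}=c\ve^{a/n}\Lambda^{1-q_1}\quad\text{on }\Omega .
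\]
On $B(z,r)$ we have $(\omega L)^{1/p'(x)}\approx\Lambda$. As $q_1<p'(z)$, we have $L^{-1}\log^2L=o(1)\Lambda^{-q_1}$. Hence by \eqref{low2}
\[
u:=\Ia f(x)\ge(\omega L)^{1/p'(x)}\Big(1+\big(c\ve^{a/n}-\ve-o(1)\big)\Lambda^{-q_1}\Big),\qquad x\in B(z,r).
\]
We fix $\ve$ so that $c\ve^{a/n}>\ve$. Since $\theta>q_1$, it follows for large $L$ that
\[
u^{p'(x)}(1-u^{-\theta})\ge\omega L(1+c\Lambda^{-q_1})\quad\text{on }B(z,r).
\]
On this ball $|\beta(x)-\beta(z)|L\le c$. By Lemma~\ref{lem:ball} the integral in \eqref{beta-p} is at least $c\exp(cL\Lambda^{-q_1})$, which tends to infinity.
\end{proof}

\section{Non-smooth orders}\label{sec:general}

In this section $\alpha$ is only measurable.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let
\[
V(t):=\sup_{f\in\U}\Hb\big(\{x\in\Omega:\Ia f(x)^{Q(x)}>t\}\big).
\]
By Chebyshev's inequality and the definition of the Choquet integral, the supremum of the admissible $\gamma$ is $\liminf_{t\to\infty}t^{-1}\log(1/V(t))$. Let $\gamma>0$ and $0<\ve<1$. It suffices to show that if one of the bounded functions $V$ and $W$ is $O(e^{-\gamma t})$, then the other is $O(te^{-(1-\ve)\gamma t})$. We denote the kernel $|x-y|^{\alpha(x)-n}$ by $k(x,y)$.

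Assume first that $V(t)\le ce^{-\gamma t}$. Fix $t\ge1$, $z\in\Omega$ and $0<r<1$. If $\log(1/r)\ge\gamma t/\beta^-$, then the content of $\Omega\cap B(z,r)$ is at most $e^{-\gamma t}$. So let $\log(1/r)<\gamma t/\beta^-$, and let $0<\delta<1/4$. We partition $\Omega\cap B(z,r)$ into at most $c(\delta)t$ non-empty sets $P$ of diameter at most $\delta r$, on each of which $\alpha$ oscillates by at most $\delta/t$. Choose $x_P\in P$, and let $D_P:=\Omega\setminus B(x_P,(1-\delta)r)$. For $x\in P$ we have $\Omega\setminus B(x,r)\subset D_P$. For $y\in D_P$ the ratio $|x-y|/|x_P-y|$ lies in $[1-2\delta,1+2\delta]$, and $\big|\log|x_P-y|\big|\le ct$. Hence
\[
e^{-c\delta}k(x_P,y)\le k(x,y)\le e^{c\delta}k(x_P,y),\qquad x\in P,\ y\in D_P,
\]
with $c$ independent of $\delta$. Take $f_P\in\U$ which attains the finite supremum $N(x_P,(1-\delta)r)$ up to the factor $e^{-\delta}$. Then
\[
N(x,r)\le e^{c\delta}N(x_P,(1-\delta)r)\le e^{(2c+1)\delta}\Ia f_P(x)\qquad\text{for all }x\in P .
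\]
When $\delta$ is small, summing over $P$ gives $W(t)\le e^{-\gamma t}+c(\delta)\,t\,V((1-\ve)t)$.

Assume next that $W(t)\le ce^{-\gamma t}$. Let $N_j(x):=N(x,e^{-j})$ for integers $j\ge1$, and let $K:=(n+1)/\gamma$. Since $\Omega$ is covered by $ce^{nj}$ balls of radius $e^{-j}$ centred in $\Omega$, the set $Z_j:=\{x:N_j(x)^{Q(x)}>Kj\}$ satisfies
\[
\Hb(Z_j)\le ce^{nj}W(Kj)\le ce^{-j}.
\]
Let $f\in\U$ and $d\nu:=|f|^{p(y)}dy$. For large $t$ let $J:=\lceil2n\gamma t/\beta^-\rceil$. Let $Z$ be the union of the sets $Z_j$, $j\ge J$, and of the set given by Lemma~\ref{lem:cover} with $T=\gamma t$. Then $\Hb(Z)\le ce^{-\gamma t}$.

Let $x\in\Omega\setminus Z$. For $j\ge J$ we have $\nu(B(x,e^{-j}))\le e^{-j\beta^-/2}$. Applying \eqref{homog} on annuli we obtain, for large $t$,
\[
\int_{\Omega\cap B(x,e^{-J})}|f(y)|k(x,y)\,dy\le\sum_{j\ge J}e^{-j\beta^-/(2p^+)}\big(K(j+1)\big)^{1/Q(x)}\le1 .
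\]
Let $\delta>0$, and let $i(x)$ be the least integer $i\ge1$ with $\nu(B(x,e^{-i}))\le\delta$. For large $t$ we have $i(x)\le J$, and by \eqref{homog}
\[
\Ia f(x)\le N_{i(x)}(x)+\delta^{1/p^+}(KJ)^{1/Q(x)}+1 .
\]
Since $KJ\le ct$, we can fix $\delta$, independently of $t$ and $f$, so that for large $t$
\[
\Ia f(x)^{Q(x)}>t\quad\text{implies}\quad N_{i(x)}(x)^{Q(x)}>(1-\ve)t .
\]
For each $i\le J$ the set $\{x\in\Omega\setminus Z:i(x)=i\}$ is covered by $c/\delta$ balls of radius $e^{-i}$ centred in $\Omega$. This is clear for $i=1$. For $i\ge2$ take a maximal $e^{-i}$-separated subset; the balls of radius $e^{1-i}$ about its points have bounded overlap, and each has $\nu$-measure larger than $\delta$. Therefore
\[
V(t)\le ce^{-\gamma t}+c\,\delta^{-1}J\,W((1-\ve)t),
\]
and the proof is complete.
\end{proof}

Theorem~\ref{thm:general} gives exponential integrability beyond the $\log$-H\"older class.

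\begin{example}
Let $\lambda>0$, and assume that for $|x-y|\le e^{-e}$
\[
|\alpha(x)-\alpha(y)|\le\lambda\,\frac{\log\log(1/|x-y|)}{\log(1/|x-y|)} .
\]
In the notation of Section~\ref{sec:kernel} we have $w\le c(1+L)^\lambda$ on $\{s\le L\}$, and $G^{1/p(y)}\le G+G^{1/q'}$. H\"older's inequality gives $N(x,e^{-L})\le c(1+L)^{\lambda+1/q}$ for $L>0$. Let $Q:=q/(1+\lambda q)$. If $N(x,r)^Q>t$, then $r\le ce^{-t/c}$, so $W$ decays exponentially. Hence \eqref{general} holds with this $Q$ and some $\gamma>0$, for every $\beta$ with $\beta^->0$.
\end{example}

\begin{remark}
Theorem~\ref{thm:general} determines the best constant for each individual order, but it does not tell whether \eqref{general} holds at that constant. Theorem~\ref{thm:main} shows that it does for the orders in parts (1) and (2) of Theorem~\ref{thm:sharp}, when $\beta=n-\alpha$ and $Q=q$. For other $\log$-H\"older continuous orders, Theorem~\ref{thm:transfer} gives a sufficient condition.
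\end{remark}

\begin{thebibliography}{MMOS}

\bibitem[Ad]{Ad}
Adams, D.~R.: A sharp inequality of J.~Moser for higher order derivatives, \textit{Ann. of Math. (2)} \textbf{128} (1988), 385--398.

\bibitem[Ci]{Ci}
Cianchi, A.: Moser--Trudinger trace inequalities, \textit{Adv. Math.} \textbf{217} (2008), 2005--2044.

\bibitem[DHHR]{DHHR}
Diening, L., Harjulehto, P., H\"ast\"o, P., R\r{u}\v{z}i\v{c}ka, M.: \textit{Lebesgue and Sobolev Spaces with Variable Exponents}, Lecture Notes in Mathematics 2017, Springer, Heidelberg, 2011.

\bibitem[FM]{FM}
Fontana, L., Morpurgo, C.: Adams inequalities on measure spaces, \textit{Adv. Math.} \textbf{226} (2011), 5066--5119.

\bibitem[FMS]{FMS}
Futamura, T., Mizuta, Y., Shimomura, T.: Sobolev embeddings for variable exponent Riesz potentials on metric spaces, \textit{Ann. Acad. Sci. Fenn. Math.} \textbf{31} (2006), 495--522.

\bibitem[FSS]{FSS}
Futamura, T., Sawano, Y., Shimomura, T.: Weak-type estimates for variable Riesz potentials with respect to the Hausdorff content over metric measure spaces, \textit{Georgian Math. J.} \textbf{33} (2026), 289--299.

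\bibitem[HH]{HH}
Harjulehto, P., Hurri-Syrj\"anen, R.: Estimates for the variable order Riesz potential with applications. In: \textit{Potentials and Partial Differential Equations: The Legacy of David R. Adams}, De Gruyter, Berlin, 2023, pp.~127--155; arXiv:2111.10141.

\bibitem[MMOS]{MMOS}
Maeda, F.-Y., Mizuta, Y., Ohno, T., Shimomura, T.: Trudinger's inequality for double phase functionals with variable exponents, \textit{Czechoslovak Math. J.} \textbf{71} (2021), 511--528.

\bibitem[MS]{MS}
Mart\'inez, \'A.~D., Spector, D.: An improvement to the John--Nirenberg inequality for functions in critical Sobolev spaces, \textit{Adv. Nonlinear Anal.} \textbf{10} (2021), 877--894.

\bibitem[Mo]{Mo}
Moser, J.: A sharp form of an inequality by N.~Trudinger, \textit{Indiana Univ. Math. J.} \textbf{20} (1970/71), 1077--1092.

\bibitem[OS]{OS}
Ohno, T., Shimomura, T.: On Trudinger-type inequalities in Musielak--Orlicz--Morrey spaces of an integral form over metric measure spaces, \textit{Z. Anal. Anwend.} \textbf{43} (2024), 377--400.

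\bibitem[ON]{ON}
O'Neil, R.: Convolution operators and $L(p,q)$ spaces, \textit{Duke Math. J.} \textbf{30} (1963), 129--142.

\end{thebibliography}

\end{document}
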